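\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Sscr{{\cal S}}
\def\Rscr{{\cal R}}
\def\Oscr{{\cal O}}
\def\Zscr{{\cal Z}}
\def\xmin{x^{\rm min}}
\def\xmax{x^{\rm max}}
\def\conv{\mathop{\rm conv}}
\def\aff{\mathop{\rm aff}}

\begin{document}

\title{On the facets of stable assignment polytopes:\\ a universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convex hull $P$ of the stable assignments in a bipartite graph with capacities on the edges, and with quotas and weak linear orders at the vertices. The facets of $P$ are well understood for stable marriages, many-to-many matchings and uncapacitated allocations. Karzanov asked whether they admit a good description in general.

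We show that they are as complicated as the facets of arbitrary polytopes, already in the stable allocation problem of Ba\"{\i}ou and Balinski with strict orders and quotas at most~3. Every rational polytope, and more generally every rational affine image of an order polytope, is the link of a face of $P$ for such an instance, which is built in polynomial time. Consequently $P$ can have exponentially many facets and exponentially large coefficients, and it is coNP-hard to decide whether a given list contains all facets through a given face.

The bound 3 is sharp: for integer data, strict orders and quotas at most~2 on one side, we describe $P$ by the directed cycles of an auxiliary graph. We also prove that without capacities $P$ is affinely an order polytope for arbitrary weak orders, and we give its facets explicitly.
\medskip

\noindent\emph{Keywords}: stable allocation, choice function, rotation, order polytope, facet, universality
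\end{abstract}

\section{Introduction}\label{sec:intr}

The stable marriages of Gale and Shapley~\cite{GS} have a natural quantitative analog, the \emph{stable allocation problem} (SAP) of Ba\"{\i}ou and Balinski~\cite{BB}. Its input is a bipartite graph $G=(V,E)$ whose parts $F$ and $W$ are called firms and workers. Each edge $e$ has a capacity $b(e)$, and each vertex $v$ has a quota $q(v)$ and a strict linear order on its edges. One looks for a function on the edges that respects the capacities and quotas and leaves no edge with spare capacity that both ends would like to use more. Alkan and Gale~\cite{AG} replaced the orders by general choice functions. Karzanov~\cite{K} examined choice functions of \emph{mixed type}, which arise from weak linear orders when each agent treats equivalent edges as evenly as possible. We keep his abbreviation SMP for this problem. It contains SAP.

Our subject is the polytope $P:=\conv(\Sscr)$, where $\Sscr$ is the set of stable assignments. Linear descriptions of $P$ have been found for a growing list of models. Vande Vate~\cite{VV} and Rothblum~\cite{Ro} treated marriages, Ba\"{\i}ou and Balinski~\cite{BB0} many-to-one matchings, and Fleiner~\cite{Fl} many-to-many matchings. A common explanation emerged later. Stable objects are encoded by a poset of \emph{rotations}, going back to Irving and Leather~\cite{IL}, and $P$ is an affine image of Stanley's order polytope~\cite{St} of this poset. When the rotations are linearly independent, the two polytopes are affinely isomorphic. The isomorphism was established for marriages by Aprile, Cevallos and Faenza~\cite{ACF}, for a wide class of Boolean choice functions by Faenza and Zhang~\cite{FZ}, and for SAP without capacities by Mourtos and Samaris~\cite{MS}. The last paper also shows that it can fail when capacities are present.

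The poset of rotations was constructed for SAP by Dean and Munshi~\cite{DM} and for SMP in~\cite{K}; see~\cite{K2} for later work on integer choice functions. It allows one to optimize over $P$ in polynomial time. This led to two questions in~\cite[Remark~5]{K}: is there an explicit linear description of $P$, and is there a good combinatorial characterization of its facets? They were left open there even for $b\equiv\infty$. To our knowledge, they have also remained open for SAP with capacities.

Our main result is that in general the facets of $P$ have no special structure. Say that a polytope $Q$ is the \emph{link} of a face $\Phi$ of $P$ if, near a relative interior point of $\Phi$, the polytope $P$ looks like the product of $\Phi$ and a cone over $Q$. The facets of $P$ containing $\Phi$ then correspond to the facets of $Q$. We prove that \emph{every rational affine image of an order polytope is a link in the polytope of an instance of SAP with quotas at most~3 and capacities 1 or $\infty$}, and that this instance can be built in polynomial time (Theorem~\ref{tm:univ}). Such images include all rational polytopes given by their vertices and all rational zonotopes.

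The two questions are informal, and the theorem answers them negatively in the following sense. A characterization of the facets of $P$ would characterize the facets of the convex hull of an arbitrary finite set of rational points. Note that capacities all equal to 1, or all equal to $\infty$, give order polytopes here, so it is the mixture of two well-behaved cases that is universal.

We complement this by two positive results. First, the number of independent linear relations among the rotations of SMP is at most the number of edges whose capacity is smaller than the quotas of both ends (Theorem~\ref{tm:rank}). For $b\equiv\infty$ this gives all facets of $P$ explicitly, whatever the ties are. Second, for SAP with integer data and quotas at most~2 on one side, $P$ is described by the directed cycles of an auxiliary graph (Theorem~\ref{tm:two}). It follows that 3 cannot be replaced by 2 in the main theorem.

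Universality theorems for polytopes are known in other settings, see Billera and Sarangarajan~\cite{BS} and De Loera and Onn~\cite{DO}. Like the latter authors, we encode large numbers by short equations with unit coefficients. For stable marriages, Blair~\cite{Bl} proved that the \emph{lattice} is universal, and we borrow from~\cite{IL} the device of imposing precedence by edges that are never used. Those constructions produce independent rotations. The new ingredient is a way to prescribe the linear relations among rotations.
\smallskip

The paper is organized as follows. Section~\ref{sec:def} gives definitions and states the known facts on rotations that we use. Section~\ref{sec:rank} bounds the number of relations among rotations and settles the uncapacitated case of SMP. Section~\ref{sec:two} deals with quotas at most~2. The universality theorem is proved in Section~\ref{sec:univ}, which does not depend on the previous two. Section~\ref{sec:conseq} derives its consequences and ends with an open question.

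\section{Definitions, settings, backgrounds}\label{sec:def}

\noindent$\bullet$ ~The graph $G=(F\sqcup W,E)$ has no multiple edges. The quotas are positive reals, and the capacities are positive reals or $\infty$. The set $E_v$ of edges at a vertex $v$ is partitioned into \emph{ties}, which are linearly ordered from the best to the worst. In SAP each tie is a single edge, and we write $e>_v e'$ if $v$ prefers $e$ to $e'$. The unit vector of an edge $e$ is denoted by $\chi(e)$.

The choice function $C_v$ acts on $z\in\Rset_+^{E_v}$ as follows. If $z(E_v)\le q(v)$, then $C_v(z)=z$. Otherwise take the first tie $\pi$ at which the running total of $z$ reaches $q(v)$. Then $C_v(z)$ equals $z$ on the better ties, is zero on the worse ties, and equals $\min\{z(e),r\}$ for $e\in\pi$. The \emph{height} $r$ is the least number that makes the total equal to $q(v)$.

An \emph{assignment} is a vector $x\in\Rset^E$ with $0\le x\le b$ and $x(E_v)\le q(v)$ for all $v$. Its restriction to $E_v$ is denoted by $x_v$. An edge is \emph{saturated} if $x(e)=b(e)$, and a vertex is \emph{fully filled} if $x(E_v)=q(v)$. For a fully filled $v$, the \emph{critical tie} $\pi_v(x)$ is the worst tie on which $x$ is not identically zero. The \emph{head} $H_v(x)$ is the set of edges of this tie with the largest value. The \emph{tail} $T_v(x)$ consists of the other edges of this tie and all edges of the better ties. If $v$ is not fully filled, put $T_v(x):=E_v$. An assignment is \emph{stable} if no unsaturated edge lies in the tails of both its ends.

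For $x,y\in\Sscr$, write $x\preceq y$ if $C_w(x_w\vee y_w)=y_w$ for all $w\in W$, where $\vee$ is the coordinatewise maximum. By~\cite{AG}, this is equivalent to $C_f(x_f\vee y_f)=x_f$ for all $f\in F$, and $(\Sscr,\preceq)$ is a lattice. Its least element $\xmin$ is the best for the firms, and its greatest element $\xmax$ is the best for the workers.
\medskip

\noindent$\bullet$ ~We use the following facts from~\cite[Sects.~4--7]{K}; for SAP see also~\cite{DM}.

\begin{numitem}\label{eq:rot}
Each $x\in\Sscr-\{\xmax\}$ has a nonempty set of \emph{applicable rotations}. Such a rotation is a nonzero vector $\rho\in\Zset^E$ with $\rho(E_v)=0$ for all $v$. For a certain set $W_\rho$ of fully filled workers, $\rho$ is negative exactly on the heads $H_w(x)$, $w\in W_\rho$, is constant on each of them, and is positive only within the tails $T_w(x)$, $w\in W_\rho$. The \emph{weight} of $\rho$ is the largest $t$ such that $x':=x+t\rho$ satisfies $0\le x'\le b$ and
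$$
x'(e)\ge x'(e')\quad\mbox{for all } w\in W_\rho,\ e\in H_w(x),\ e'\in\pi_w(x).
$$
For this $t$ the assignment $x'$ is stable and $x\prec x'$. We call it the \emph{full shift} of $x$ along $\rho$.
\end{numitem}

\begin{numitem}\label{eq:poset}
A \emph{route} is a sequence of full shifts leading from $\xmin$ to $\xmax$. All routes use the same set $\Rscr$ of rotations, each once and with the same weight $\tau(\rho)>0$, and $|\Rscr|\le 2|E|$. There is a partial order $\lessdot$ on $\Rscr$ such that $\Sscr$ consists exactly of the vectors $\xmin+\sum_\rho\mu(\rho)\tau(\rho)\rho$, where $\mu\in[0,1]^\Rscr$ is such that $\rho\lessdot\rho'$ and $\mu(\rho')>0$ imply $\mu(\rho)=1$. All these objects can be found in polynomial time.
\end{numitem}

\begin{numitem}\label{eq:sap}
In SAP each rotation takes the values $1,-1$ alternately along a simple cycle and is zero elsewhere. Suppose that all vertices are fully filled by $x\in\Sscr$. Form the directed \emph{active graph} in which each worker $w$ is left along the unique edge of $H_w(x)$, and each firm $f$ is left along its best unsaturated edge $fw$ lying in $T_w(x)$, if there is one. The rotations applicable to $x$ are given by the directed cycles of this graph, with the value $1$ on the edges leaving firms.
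\end{numitem}

If the data of SAP are integral, then so is $\xmin$~\cite{BB}, and hence all weights $\tau(\rho)$ are positive integers.
\medskip

\noindent$\bullet$ ~The \emph{order polytope} $\Oscr(\Pi)$ of a finite poset $\Pi$ is the convex hull of the incidence vectors of its ideals (down-sets). Adjoin to $\Pi$ a bottom element $\hat0$ and a top element $\hat1$, and extend $\mu\in\Rset^\Pi$ by $\mu(\hat0):=1$ and $\mu(\hat1):=0$. For each covering pair $a=(p,p')$ of the extended poset, with $p$ below $p'$, put
$$
s_a(\mu):=\mu(p)-\mu(p').
$$
By~\cite{St}, $\Oscr(\Pi)$ is full-dimensional and is given by the inequalities $s_a(\mu)\ge0$. For nonempty $\Pi$ these correspond one-to-one to its facets.

Let $A$ be the matrix with columns $\tau(\rho)\rho$, $\rho\in\Rscr$, and let $K\subseteq\Rset^\Rscr$ be its kernel. By~\eqref{eq:poset},
\begin{equation}\label{eq:image}
P=\{\xmin+A\mu\colon \mu\in\Oscr(\Rscr)\}.
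\end{equation}
Thus a point $x=\xmin+A\mu$ of the affine hull $\aff P$ lies in $P$ if and only if $\mu+K$ meets $\Oscr(\Rscr)$.
\medskip

\noindent\textbf{Definition 1.} Let $\Phi$ be a nonempty face of $P$, let $Q\subset\Rset^d$ be a polytope, and let $\hat Q$ be the cone generated by $\{1\}\times Q$. We call $Q$ the \emph{link} of $\Phi$ if there is an affine map $\varphi=(\varphi_0,\ldots,\varphi_d):\Rset^E\to\Rset^{1+d}$ such that
\begin{itemize}
\item[(L1)] $\varphi(P)$ generates the cone $\hat Q$;
\item[(L2)] $\aff\Phi=\{x\in\aff P\colon\varphi(x)=0\}$.
\end{itemize}

Take $x^\circ$ in the relative interior of $\Phi$. The cone with apex $x^\circ$ spanned by $P$ is invariant under translations along $\aff\Phi$, and $\varphi$ maps it onto $\hat Q$. So this cone equals
\begin{equation}\label{eq:cone}
\{x\in\aff P\colon\varphi(x)\in\hat Q\}.
\end{equation}
Hence the faces of $P$ properly containing $\Phi$ are in an inclusion-preserving bijection with the nonempty faces of $Q$. A facet $\sum c_iy_i\le\gamma$ of $Q$ corresponds to the facet $\sum c_i\varphi_i(x)\le\gamma\varphi_0(x)$ of $P$.

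\section{Linear relations among rotations}\label{sec:rank}

In this section we consider an arbitrary instance of SMP. Call an edge $e=fw$ \emph{restrictive} if $b(e)<\min\{q(f),q(w)\}$, and let $\kappa$ be the number of such edges. We first observe that equalities within a head persist.

\begin{lemma}\label{lm:head}
Let $x,y\in\Sscr$, $x\preceq y$, and let $w\in W$ be fully filled by $x$. Then $y$ is zero on the ties of $w$ worse than $\pi_w(x)$. On $H_w(x)$, the function $y$ is constant and does not exceed $x$.
\end{lemma}
\begin{proof}
Put $z:=x_w\vee y_w$, so $y_w=C_w(z)$. If $z(E_w)=q(w)$, then $y_w=z=x_w$ and there is nothing to prove. Otherwise, since $z\ge x_w$, the running total of $z$ reaches $q(w)$ at $\pi_w(x)$ or earlier. If this happens earlier, $y$ vanishes on $\pi_w(x)$ and on all worse ties.

Suppose that it happens at $\pi_w(x)$. Then $y$ vanishes on the worse ties. Let $r$ be the value of $x$ on $H_w(x)$. Cutting $z$ at height $r$ leaves a total of at least $x(E_w)=q(w)$, so the height $r'$ used by $C_w$ is at most $r$. As $z\ge r$ on $H_w(x)$, we get $y=r'$ there.
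\end{proof}

\begin{theorem}\label{tm:rank}
$\dim K\le\kappa$. In particular, if $b\equiv\infty$, then the rotations are linearly independent.
\end{theorem}
\begin{proof}
Fix a route $x_0,\ldots,x_N$, and let $\rho_i$ be the rotation leading from $x_{i-1}$ to $x_i$. Call step $i$ \emph{terminal} if there is a linear function $\ell_i$ on $\Rset^E$ such that
\begin{equation}\label{eq:term}
\ell_i(x_{i-1})>0\qquad\mbox{and}\qquad \ell_i(x_j)=0\quad\mbox{for all } j\ge i.
\end{equation}
Then $\ell_i(\rho_i)\ne0$, and $\ell_i(\rho_j)=0$ for $j>i$. So the rotations of the terminal steps are linearly independent, and it suffices to show that at most $\kappa$ steps are not terminal.

Since the shift at step $i$ is full, some constraint in~\eqref{eq:rot} that is slack at $x_{i-1}$ becomes tight at $x_i$. There are three cases.
\smallskip

\noindent\emph{Case 1}: $x_i(e)=0$ for some $e\in H_w(x_{i-1})$. By~\eqref{eq:rot}, $x_i$ is zero on the whole tie of $e$ at $w$ and on the worse ties. So this tie is worse than $\pi_w(x_i)$. By Lemma~\ref{lm:head}, $\ell_i(x):=x(e)$ satisfies~\eqref{eq:term}.
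\smallskip

\noindent\emph{Case 2}: Case 1 does not occur, and $x_i(e)=x_i(e')$ for some $e\in H_w(x_{i-1})$ and $e'\in\pi_w(x_{i-1})-H_w(x_{i-1})$. Then $e,e'\in H_w(x_i)$. By Lemma~\ref{lm:head}, $\ell_i(x):=x(e)-x(e')$ satisfies~\eqref{eq:term}.
\smallskip

\noindent\emph{Case 3}: neither of the above occurs. Then some edge $e$ becomes saturated at step $i$. This edge is restrictive. Indeed, if $b(e)\ge q(v)$ for an end $v$ of $e$, then $x_i$ is zero on all other edges at $v$. One of them is decreased by $\rho_i$, because $\rho_i(E_v)=0$, and we would be in Case~1.
\smallskip

It remains to see that an edge $e=fw$ becomes saturated at most once. Suppose that it is decreased at step $j$. Then either $e\in H_w(x_j)$, or the tie of $e$ is worse than $\pi_w(x_j)$. By Lemma~\ref{lm:head}, all later values on $e$ are at most $x_j(e)<b(e)$.
\end{proof}

If $\kappa=0$, all steps are terminal. Each $\ell_i$ is then either the value on an edge or the difference of the values on two tied edges. Define affine functions $\mu_1(x),\ldots,\mu_N(x)$, one after another, by
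\begin{equation}\label{eq:mu}
\ell_i(x)=\sum_{j\le i}\bigl(1-\mu_j(x)\bigr)\bigl(\ell_i(x_{j-1})-\ell_i(x_j)\bigr),\qquad i=1,\ldots,N.
\end{equation}
Let $\mu(x)\in\Rset^\Rscr$ take the value $\mu_i(x)$ on $\rho_i$.

\begin{corollary}\label{cor:uncap}
Let $\kappa=0$ and $\Rscr\ne\emptyset$. Then $P$ is affinely isomorphic to $\Oscr(\Rscr)$. It is given by the equations $x=\xmin+A\mu(x)$ and the inequalities $s_a(\mu(x))\ge0$, and these inequalities correspond one-to-one to its facets.
\end{corollary}
\begin{proof}
If $x=\xmin+A\mu$, then $x=x_N-\sum_j(1-\mu(\rho_j))(x_j-x_{j-1})$. Applying $\ell_i$ and using~\eqref{eq:term}, we see that $\mu$ solves the triangular system~\eqref{eq:mu}. So $\mu=\mu(x)$, and the result follows from~\eqref{eq:image}.
\end{proof}

\noindent\textbf{Remark 1.} It is said in passing in~\cite[Sect.~7]{K}, without an example, that the rotations of SMP may be dependent when $b\equiv\infty$. Theorem~\ref{tm:rank} shows that this cannot happen.

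\begin{corollary}\label{cor:kappa}
For any instance of SMP, each facet of $P$ is obtained from a nonnegative combination of at most $\kappa+1$ inequalities $s_a\ge0$. In particular, $P$ has $|E|^{O(\kappa+1)}$ facets.
\end{corollary}
\begin{proof}
Let $Y$ be the cone of vectors $y\ge0$ for which the function $\sum_a y_as_a$ is invariant under translations by $K$. By Farkas' lemma, $\mu+K$ meets $\Oscr(\Rscr)$ if and only if $\sum_a y_as_a(\mu)\ge0$ for all extreme rays $y$ of $Y$. The cone $Y$ is cut out of an orthant of dimension $O(|E|^2)$ by $\dim K$ equations. So an extreme ray has at most $\dim K+1$ nonzero entries, and it is determined by their positions.
\end{proof}

\section{Allocations with quotas at most two}\label{sec:two}

Here we consider SAP with integer $b,q$ and $q(w)\le2$ for all $w\in W$. The case of small quotas in $F$ is symmetric.

For $w\in W$ and $e\in E_w$, put $\ell_{w,e}(x):=\sum(x(e')\colon e'\ge_w e)$. These linear functions together determine $x$. A rotation passing through $w$ moves one unit from a worse edge to a better one, so $\ell_{w,e}(\rho)\in\{0,1\}$. Put $\Rscr_{w,e}:=\{\rho\colon\ell_{w,e}(\rho)=1\}$. Then
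$$
\sum(\tau(\rho)\colon\rho\in\Rscr_{w,e})=\ell_{w,e}(\xmax)-\ell_{w,e}(\xmin)\le 2 .
$$
Hence $\Rscr_{w,e}$ is empty, or a singleton, or a pair of rotations of weight 1. It follows that
\begin{numitem}\label{eq:K2}
$K$ is defined by the equations $\xi(\rho)=0$ for the singletons $\Rscr_{w,e}=\{\rho\}$ and $\xi(\rho)+\xi(\rho')=0$ for the pairs $\Rscr_{w,e}=\{\rho,\rho'\}$.
\end{numitem}

Regard the pairs as the edges of a graph on $\Rscr$. Call a component of this graph \emph{loose} if it is bipartite and contains none of the singletons.

We form a directed graph $D$ by the usual doubling for systems with two variables per inequality (cf.~\cite{HMNT}). Its nodes are the color classes of the loose components and one more node $0$. For a class $n$, let $\bar n$ be the other class of the same component, and put $\bar0:=0$. Let $n_\rho$ be the class containing $\rho$. If there is none, or if $\rho$ is $\hat0$ or $\hat1$, put $n_\rho:=0$. Each covering pair $a=(\rho,\rho')$ of the extended poset gives two arcs of $D$, one from $n_\rho$ to $n_{\rho'}$ and one from $\bar n_{\rho'}$ to $\bar n_\rho$. Loops and parallel arcs are allowed. Given $\mu\in\Rset^\Rscr$, both arcs get the length $s_a(\mu)$.

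\begin{theorem}\label{tm:two}
Let $x=\xmin+A\mu$. The length of each directed cycle of $D$ depends only on $x$ and is an affine function on $\aff P$. The point $x$ lies in $P$ if and only if all simple directed cycles of $D$ have nonnegative length.
\end{theorem}
\begin{proof}
Call a function $\theta$ on the nodes \emph{odd} if $\theta(\bar n)=-\theta(n)$ for all $n$. By~\eqref{eq:K2}, $K$ consists of the vectors $\xi(\rho)=\theta(n_\rho)$ with $\theta$ odd. Adding such a vector to $\mu$ changes the length of each arc $(n,n')$ by $\theta(n)-\theta(n')$. This gives the first assertion. It also shows that $x\in P$ if and only if some odd $\theta$ makes all arc lengths nonnegative. In that case there is no negative cycle.

Conversely, if there is no negative cycle, then some function $\sigma$ on the nodes satisfies, for each covering pair $a=(\rho,\rho')$,
$$
s_a(\mu)+\sigma(n_\rho)-\sigma(n_{\rho'})\ge0\quad\mbox{and}\quad
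s_a(\mu)+\sigma(\bar n_{\rho'})-\sigma(\bar n_\rho)\ge0 .
$$
Averaging these, we see that the odd function $\theta(n):=(\sigma(n)-\sigma(\bar n))/2$ is as required.
\end{proof}

Thus separation over $P$ reduces here to finding a negative cycle. Note also that $D$ has at most $|\Rscr|+1$ nodes, and each vertex of $P$ comes from a vertex of $\Oscr(\Rscr)$, where all $s_a$ are 0 or 1. Therefore
\begin{numitem}\label{eq:small}
each facet of $P$ is defined by an affine function whose values at the vertices of $P$ lie in $\{0,1,\ldots,2|E|+1\}$.
\end{numitem}

\section{The universality theorem}\label{sec:univ}

Let $\Pi$ be a finite poset, and let $h_0$ and $h_p$ ($p\in\Pi$) be vectors in $\Zset^d$. For an ideal $I$ of $\Pi$, put $h(I):=h_0+\sum(h_p\colon p\in I)$, and let
$$
Q:=\conv\{h(I)\colon I\mbox{ an ideal of }\Pi\}.
$$
By the \emph{size} $s$ of these data we mean the sum of $d$, $|\Pi|$, the number of covering pairs of $\Pi$, and the binary lengths of the nonzero entries of the vectors. Rational vectors reduce to integer ones by scaling.

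\begin{theorem}\label{tm:univ}
One can construct in polynomial time an instance of SAP with $O(s)$ edges, quotas in $\{1,2,3\}$ and capacities in $\{1,\infty\}$, together with a linear map $\varphi$, such that $Q$ is the link, via $\varphi$, of a face $\Phi$ of $P$. The face $\Phi$ contains $\xmin$, and each point $(1,h(I))$ is the image of an integral stable allocation. The same holds with the capacities $\infty$ replaced by $3$.
\end{theorem}

The following example shows the mechanism. For brevity it uses parallel edges, which the construction will avoid.
\medskip

\noindent\textbf{Example 1.} Join a firm and a worker, both of quota 2, by edges $e_1,e_2,e_3$ of capacities $\infty,1,\infty$. The firm ranks them in this order, and the worker in the opposite one. The only route is $(2,0,0)$, $(1,1,0)$, $(0,1,1)$, $(0,0,2)$. The first rotation fills $e_2$ and the last one empties it, and their sum equals the middle rotation.
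\medskip

We will impose many relations of this kind at once, each by a pair of rotations that fill and then empty a ring of unit edges.

\subsection*{Encoding the vectors}

Let $\Pi^\ast$ be obtained from $\Pi$ by adding a least element $\alpha$ and a greatest element $\omega$. Define vectors in $\Zset^{1+d}$ by
$$
g_\alpha:=(1,h_0),\qquad g_p:=(0,h_p)\ \ (p\in\Pi),\qquad g_\omega:=-(1,h(\Pi)).
$$
Then
\begin{numitem}\label{eq:g}
the sum of $g_p$ over an ideal of $\Pi^\ast$ is zero if the ideal is $\emptyset$ or $\Pi^\ast$; any other ideal is $\{\alpha\}\cup I$ for an ideal $I$ of $\Pi$, and the sum is $(1,h(I))$.
\end{numitem}

\begin{lemma}\label{lm:rings}
One can construct in polynomial time a set $U\supseteq\Pi^\ast$ with $|U|=O(s)$, vectors $g_u\in\Zset^{1+d}$ for its new elements, and a family $\Zscr$ of two- and three-element subsets of $U$, called \emph{rings}, such that:
\begin{itemize}
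\item[\rm(i)] each element of $\Pi^\ast$ lies in exactly one ring, and each other element lies in one, two or three rings;
\item[\rm(ii)] two rings share at most one element, and no ring contains two elements of $\Pi^\ast$;
\item[\rm(iii)] the incidence vectors of the rings form a basis of the space $\{\xi\in\Rset^U\colon\sum_u\xi(u)g_u=0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Using binary expansions, compute all vectors $g_p$ from the unit vectors by $O(s)$ steps of the form $y:=\pm y'\pm y''$. Here $y'$ and $y''$ are unit vectors or results of earlier steps, and may coincide.

To each unit vector and to the result of each step we attach a \emph{string}. The string of $y$ is a sequence of elements carrying the vectors $y,-y,y,\ldots$, in which any two consecutive elements form a ring. We begin with a two-element string for each unit vector. To \emph{draw} $y$ or $-y$ means to prolong the string of $y$ by two or three elements, so that the last one carries the wanted vector, and to take this last element.

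For a step with result $y$, draw the negatives of its two summands, start the string of $y$, and let its first element form a ring with the two drawn elements. At the end, for each $p\in\Pi^\ast$, draw $-g_p$ and let $p$ form a ring with the drawn element.

An element of a string lies in at most two rings within the string. It lies in a further ring only if it is drawn or is the first one, and then in only one. This gives~(i). Two elements drawn from the same string are never consecutive in it, and (ii) follows.

The vectors in each ring sum to zero. Apart from the $1+d$ initial elements, each element enters $U$ together with one new ring, whose other elements are older. So the rings have linearly independent incidence vectors, and there are $|U|-1-d$ of them. Since the vectors $g_u$ span $\Rset^{1+d}$, this is the dimension of the space in~(iii).
\end{proof}

\subsection*{The instance}

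Number the rings as $Z_1,\ldots,Z_m$ and fix a cyclic order on each. For $u\in U$, let $q_u$ be the number of rings containing $u$, increased by one if $u\in\Pi^\ast$. So $1\le q_u\le3$, and $q_p=2$ for $p\in\Pi^\ast$. Each $u\in U$ gives two firms $f_u,f'_u$ and two workers $w_u,w'_u$, all of quota $q_u$. There are three kinds of edges.
\begin{itemize}
\item[(a)] For $u\in U$, the edges
$$
e^1_u=f_uw_u,\qquad e^2_u=f_uw'_u,\qquad e^3_u=f'_uw'_u,\qquad e^4_u=f'_uw_u,
$$
of capacity $\infty$ (or 3).
\item[(b)] For each ring $Z$ and $u\in Z$, the \emph{ring edge} $t_{Z,u}=f_uw_v$ of capacity 1, where $v$ follows $u$ in $Z$.
\item[(c)] For each covering pair $(p,p')$ of $\Pi^\ast$, the \emph{precedence edge} $f_{p'}w_p$ of capacity 1.
\end{itemize}
By Lemma~\ref{lm:rings}(ii), there are no multiple edges, and the number of edges is $O(s)$. The preferences, from the best edge to the worst, are:
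$$
\begin{array}{ll}
f_u: & e^1_u,\ \mbox{ring edges by increasing ring number},\ \mbox{precedence edges},\ e^2_u;\\
w_u: & e^4_u,\ \mbox{ring edges by decreasing ring number},\ \mbox{precedence edges},\ e^1_u;\\
f'_u: & e^3_u,\ e^4_u;\\
w'_u: & e^2_u,\ e^3_u.
\end{array}
$$
The precedence edges at a vertex are ordered arbitrarily. For $u\in U$ and $Z\in\Zscr$, define
\begin{gather*}
\rho_u:=\chi(e^2_u)-\chi(e^3_u)+\chi(e^4_u)-\chi(e^1_u),\\
\rho^+_Z:=\sum_{u\in Z}\bigl(\chi(t_{Z,u})-\chi(e^1_u)\bigr),\qquad
\rho^-_Z:=\sum_{u\in Z}\bigl(\chi(e^2_u)-\chi(e^3_u)+\chi(e^4_u)-\chi(t_{Z,u})\bigr).
\end{gather*}
The construction rests on the identity
\begin{equation}\label{eq:key}
\rho^+_Z+\rho^-_Z=\sum\nolimits_{u\in Z}\rho_u .
\end{equation}

\begin{lemma}\label{lm:route}
The allocation $\xmin$ equals $q_u$ on $e^1_u$ and $e^3_u$ for each $u$, and is zero elsewhere. For any linear extension $p_1,\ldots,p_k$ of $\Pi^\ast$, the vectors
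$$
\rho^+_{Z_1},\ldots,\rho^+_{Z_m},\quad \rho_{p_1},\ldots,\rho_{p_k},\quad \rho^-_{Z_1},\ldots,\rho^-_{Z_m},
$$
in this order, are the rotations of a route. All of them have weight $1$.
\end{lemma}
\begin{proof}
In the stated allocation all vertices are fully filled, and each firm puts its whole quota on its best edge. So the tails of the firms are empty, and the allocation is stable and is the best for the firms.

We proceed along the sequence by induction, using~\eqref{eq:sap}. Let $x$ be the current allocation. It is integral and stable, fills all vertices, is zero on the precedence edges, and satisfies $x(e^2_u)=x(e^4_u)=q_u-x(e^3_u)$.

The edges $e^1_u$ and $e^3_u$ are the worst for their workers, so they never lie in the tails of these workers. A precedence edge at $w_p$ lies in the tail of $w_p$ only if $x(e^1_p)>0$. Moreover,
\begin{numitem}\label{eq:path}
if $x(e^3_u)>0$, then $e^2_u$ is unsaturated and lies in the tail of $w'_u$, and the active graph contains the path $w'_u\to f'_u\to w_u$.
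\end{numitem}
Indeed, $e^3_u$ is then the head of $w'_u$. Since $x(e^4_u)<q_u$, the edge $e^4_u$ is unsaturated, and $w_u$ uses some worse edge.
\smallskip

\noindent\emph{Stage 1}: the next vector is $\rho^+_Z$. The edges of the earlier rings are saturated, and the other ring edges are zero. For $u\in Z$, the value $x(e^1_u)$ is $q_u$ minus the number of earlier rings containing $u$, so it is positive. Hence $e^1_u$ is the head of $w_u$, and each edge of $Z$ lies in the tail of its worker. So $f_u$ is left along $t_{Z,u}$. These arcs form the cycle of $\rho^+_Z$. Its weight is 1, since the ring edges have capacity 1.
\smallskip

\noindent\emph{Stage 2}: the next vector is $\rho_p$. All ring edges are saturated, $x(e^1_p)=1$, and $x(e^3_p)=2$. Each precedence edge at $f_p$ leads to a worker $w_{p'}$ with $p'$ below $p$. The vector $\rho_{p'}$ has already been applied, so $x(e^1_{p'})=0$, and this edge is not in the tail of $w_{p'}$. By~\eqref{eq:path}, the active graph contains the cycle $f_p\to w'_p\to f'_p\to w_p\to f_p$. This is the cycle of $\rho_p$. Its weight is 1, since $x(e^1_p)=1$.
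\smallskip

\noindent\emph{Stage 3}: the next vector is $\rho^-_Z$. Now $x$ is zero on all edges $e^1_v$ and on the edges of the earlier rings, while the edges of $Z$ and of the later rings are saturated. So no precedence edge and no edge of an earlier ring lies in the tail of its worker. For $u\in Z$, the head of $w_u$ is its edge in the ring $Z$. The value $x(e^3_u)$ is the number of rings containing $u$ that are not earlier than $Z$, so it is positive. By~\eqref{eq:path}, the active graph contains the path $f_u\to w'_u\to f'_u\to w_u\to f_v$, where $v$ precedes $u$ in $Z$. These paths form the cycle of $\rho^-_Z$. Its weight is 1, since the edges of $Z$ have value 1.
\smallskip

At the end each worker puts its whole quota on its best edge, so we have reached $\xmax$.
\end{proof}

\subsection*{Proof of Theorem~\ref{tm:univ}}

Define
$$
\varphi(x):=\sum\nolimits_{u\in U}x(e^2_u)\,g_u .
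$$
Since the vectors in a ring sum to zero, we have
\begin{equation}\label{eq:phi}
\varphi(\xmin)=0,\qquad\varphi(\rho^+_Z)=\varphi(\rho^-_Z)=0,\qquad\varphi(\rho_p)=g_p .
\end{equation}

We first verify (L1). Let $x\in\Sscr$. By Lemma~\ref{lm:route} and~\eqref{eq:poset},
$$
x=\xmin+\sum\nolimits_Z(\mu^+_Z\rho^+_Z+\mu^-_Z\rho^-_Z)+\sum\nolimits_{p\in\Pi^\ast}\mu_p\rho_p
$$
with all coefficients in $[0,1]$. In particular, $x$ is zero on the precedence edges. Also $x(e^2_p)\ge\mu_p$ and $x(e^1_p)\ge1-\mu_p$ for $p\in\Pi^\ast$, because $q_p=2$ and $p$ lies in only one ring.

Consider a covering pair $(p,p')$. If $\mu_{p'}>0$ and $\mu_p<1$, then $x(e^2_{p'})>0$ and $x(e^1_p)>0$. The unsaturated edge $f_{p'}w_p$ would then lie in the tails of both ends, contrary to stability. Hence $\mu_p\ge\mu_{p'}$, and the vector $(\mu_p)$ lies in $\Oscr(\Pi^\ast)$. By~\eqref{eq:phi} and~\eqref{eq:g}, $\varphi(x)=\sum_p\mu_pg_p$ lies in the convex hull of $0$ and $\{1\}\times Q$.

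Conversely, for each ideal $I$ of $\Pi$, the set $\{\alpha\}\cup I$ is an initial segment of a linear extension of $\Pi^\ast$. The corresponding route passes through an integral stable allocation with image $(1,h(I))$. Therefore
$$
\varphi(P)=\conv\bigl(\{0\}\cup(\{1\}\times Q)\bigr).
$$
This gives (L1). It also shows that $\Phi:=\{x\in P\colon\varphi(x)=0\}$ is the face of $P$ defined by the valid inequality $\varphi_0(x)\ge0$. This face contains $\xmin$.

Now we verify (L2). Let $L$ be the linear span of the vectors $\rho^+_Z,\rho^-_Z$ for $Z\in\Zscr$. Take any route from Lemma~\ref{lm:route}. Its first $m+1$ points lie in $\Phi$ by~\eqref{eq:phi}. So do its last $m+1$ points, since $\sum(g_p\colon p\in\Pi^\ast)=0$. Differences of consecutive points within these two groups are exactly the generators of $L$. Hence $\xmin+L\subseteq\aff\Phi$.

Let $x\in\aff P$ and $\varphi(x)=0$. Write $x=\xmin+z+\sum_{p\in\Pi^\ast}\xi(p)\rho_p$ with $z\in L$, and extend $\xi$ by zero to $U$. By~\eqref{eq:phi}, $\sum_u\xi(u)g_u=0$. By Lemma~\ref{lm:rings}(iii), $\xi$ is a linear combination of the incidence vectors of the rings, with some coefficients $\eta_Z$. Then~\eqref{eq:key} gives
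$$
\sum\nolimits_{u\in U}\xi(u)\rho_u=\sum\nolimits_Z\eta_Z(\rho^+_Z+\rho^-_Z)\in L .
$$
So $x\in\xmin+L\subseteq\aff\Phi$. The reverse inclusion in (L2) is obvious. This completes the proof. \hfill$\Box$

\section{Consequences and concluding remarks}\label{sec:conseq}

Call an instance of SAP \emph{small} if its quotas and capacities are in $\{1,2,3\}$.

\begin{corollary}\label{cor:all}
Each of the following polytopes is a link in the polytope of a small instance that can be constructed in polynomial time: the convex hull of a given finite set of rational points; a zonotope with given rational generators; the polytope $P$ of a given instance of SMP with rational data.
\end{corollary}
\begin{proof}
For points $y_0,\ldots,y_n$, take the chain $1<\cdots<n$ with $h_0:=y_0$ and $h_i:=y_i-y_{i-1}$. For a zonotope, take an antichain. For SMP, use~\eqref{eq:image}.
\end{proof}

Thus, as far as links are concerned, ties and large numbers add nothing to what small instances already produce.

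For an integer $M\ge2$, let $Q_M$ be the pentagon with vertices $(0,0)$, $(1,0)$, $(M,1)$, $(1,M)$, $(0,1)$. Both $y_1\ge0$ and $y_2\ge0$ define facets of it.

\begin{corollary}\label{cor:big}
{\rm(i)} There are arbitrarily large small instances for which $P$ has $2^{\Omega(|E|)}$ facets.

{\rm(ii)} There are arbitrarily large small instances for which $P$ has a facet such that each integral inequality defining it has a coefficient of absolute value $2^{\Omega(|E|)}$.
\end{corollary}
\begin{proof}
For (i), take as $Q$ the $d$-dimensional cross-polytope. Its vertex list gives data of size $O(d)$, and it has $2^d$ facets.

For (ii), take $Q=Q_M$ with $M=2^n$, so $|E|=O(n)$. The inequality $\varphi_1(x)\ge0$ defines a facet of $P$ containing $\xmin$. There are integral stable allocations $x',x''$ with $\varphi_1(x')=1$ and $\varphi_1(x'')=M$. Let $cx\ge\gamma$, with $c\in\Zset^E$, define the same facet. Then $c(x-\xmin)=\theta\varphi_1(x)$ on $\aff P$ for some $\theta>0$. Substituting $x'$ shows that $\theta$ is an integer, so $c(x''-\xmin)\ge M$. Since the entries of $x''-\xmin$ are at most 3 in absolute value, some $|c(e)|$ is at least $M/(3|E|)$.
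\end{proof}

\begin{corollary}\label{cor:hard}
Given a small instance and a face $\Phi$ of $P$, specified by a valid inequality,

{\rm(i)} it is \#P-hard to count the facets containing $\Phi$;

{\rm(ii)} it is coNP-hard to decide whether a given list of such facets is complete.

\noindent Hence, unless ${\rm P}={\rm NP}$, these facets cannot be listed in time polynomial in the size of the input and the output.
\end{corollary}
\begin{proof}
Counting the vertices of a polytope given by inequalities is \#P-hard~\cite{Li}. By polarity, so is counting the facets of a polytope given by points. Now (i) follows from Corollary~\ref{cor:all}.

For (ii), we use the coNP-complete problem of deciding whether given subcubes $B_1,\ldots,B_n$ cover $\{0,1\}^d$, that is, whether a formula in disjunctive normal form is a tautology. We may assume that $d\ge2$ and that all points with at most one 1 or at most one 0 are covered, since this can be checked directly.

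Let $\Pi$ consist of the levels $J_1,\{r_2\},J_2,\ldots,\{r_n\},J_n$. Each level is an antichain lying entirely below the later levels. The level $J_j$ has one element for each free coordinate of $B_j$, carrying the corresponding unit vector. Let $h_0$ be the least point of $B_1$, and let $r_j$ carry the least point of $B_j$ minus the greatest point of $B_{j-1}$. An ideal consists of several full initial levels and a subset of the next one. So the points $h(I)$ are exactly those of $B_1\cup\cdots\cup B_n$.

By our assumption, $Q$ is full-dimensional and the $2d$ inequalities $0\le y_i\le1$ define facets of it. They are all its facets if and only if $Q=[0,1]^d$, that is, if and only if the subcubes cover $\{0,1\}^d$. Theorem~\ref{tm:univ} turns these inequalities into the required list.

For the last assertion, run the listing algorithm for the time it may need to output $2d$ facets, and see whether it stops with exactly $2d$ of them.
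\end{proof}

\noindent\textbf{Remark 2.} The bound 3 in Theorem~\ref{tm:univ} is sharp. Suppose that $Q_M$ is a link, via some $\varphi$, for an instance as in Section~\ref{sec:two}. By (L1), there are vertices $x',x''$ of $P$ whose images are positive multiples of $(1,M,1)$ and $(1,1,M)$. Then
$$
\frac{\varphi_1(x')\,\varphi_2(x'')}{\varphi_1(x'')\,\varphi_2(x')}=M^2 .
$$
The functions $\varphi_1,\varphi_2$ define facets of $P$, and this ratio does not change when they are rescaled. By~\eqref{eq:small}, it is at most $(2|E|+1)^2$. So such an instance has at least $(M-1)/2$ edges, whereas $O(\log M)$ edges suffice with quotas at most 3.
\medskip

\noindent\textbf{Remark 3.} One cannot require in Theorem~\ref{tm:univ} that $Q$ be a face of $P$ instead of a link. The vertices of $P$ lie in $\{0,1,2,3\}^E$, and a $d$-dimensional face projects injectively onto some $d$ coordinates. So such a face has at most $4^d$ vertices.
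\medskip

Corollary~\ref{cor:hard} concerns the facets through a prescribed face. The polytopes in its proof also have facets that avoid this face, and we do not control their number. We leave open whether the list of \emph{all} facets of a stable allocation polytope can be produced in time polynomial in the size of the input and the output.

\end{document}
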